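\documentclass[12pt]{article}
\usepackage[square,sort,comma,numbers]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimax Bayesian shrinkage in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
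Penalized least squares attains the minimax rate in sparse regression and is computed by convex optimization. Priors with minimax posteriors are also known, but algorithms for sampling those posteriors have been justified only for well separated signals or for data drawn from the prior. We give two explicit classes of priors, depending on the design but not on the response, for which minimax contraction and polynomial-time sampling hold together. The first turns an arbitrary estimator into a prior whose exact posterior is sampled by one call to that estimator. When $p \gtrsim n^2/\{s\log(ep/s)\}$, this gives the minimax $\ell_2$ rate for all well-conditioned Gaussian designs, and under slightly stronger conditions it gives the sharp constant. The second class, of dual-shift priors, needs no lower bound on $p$. For every response, outside an event of posterior probability $p^{-c}$, the posterior of its local scales is the image of a log-concave density. For correlated designs of bounded $\ell_\infty$ condition number, the posterior contracts at the rate $s^{1/q}(\log p)^{1/2}$ in every $\ell_q$ norm, and at the corresponding rate in prediction, without knowledge of $s$ or a minimum signal condition. For random designs this second result assumes a bounded signal-to-noise ratio. Sampling the usual spike-and-slab posterior is NP-hard on designs in the same class.
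\vspace*{.3in}

\section{Introduction}

Regression with many more predictors than observations is now routine, and the theory of point estimation for it is in a satisfactory state. If the coefficient vector has $s$ non-zero entries out of $p$, the Lasso and SLOPE attain the minimax rate, and in some settings the minimax constant \cite{blt,sucandes}. They need no lower bound on the size of the non-zero entries, and they are computed by solving a convex program.

It is natural to want a posterior distribution with the same two properties: all of it should concentrate at the minimax rate, and it should be possible to sample from it efficiently. Bhattacharya, Pati, Pillai and Dunson \cite{bppd} put this goal forward and showed that the obvious candidate fails, since the Bayesian Lasso concentrates far more slowly than its own mode. They proposed Dirichlet--Laplace priors as a remedy, supporting the proposal with prior concentration bounds and a Gibbs sampler.

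The statistical half of the problem has since been studied in depth. Optimal or nearly optimal contraction is known for the horseshoe in the normal means model \cite{vdp}, and in regression for point mass mixtures \cite{csv}, design-dependent model selection priors \cite{gvz} and heavy-tailed continuous priors \cite{songliang}. Less is known about computation. Yang, Wainwright and Jordan \cite{ywj} proved rapid mixing for variable selection under conditions that exclude coefficients near the detection threshold. Montanari and Wu \cite{mw} gave a sampler for $n$ proportional to $p$. Kumar, Sarkar, Tian and Zhu \cite{kstz1,kstz2} sample the spike-and-slab posterior when $n \gtrsim s^{3/2}\,\mathrm{polylog}\,p$, for independent Gaussian covariates and data drawn from the prior. We know of no published result that combines the minimax rate with polynomial-time sampling at a fixed sparse truth, with correlated covariates and arbitrary small coefficients.

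We obtain such results by designing the prior for both purposes at once. Our priors may depend on the design matrix, as a $g$-prior does. They do not depend on the response, and the likelihood is not tempered, so the posteriors are given by Bayes' rule. This distinguishes them from empirical priors \cite{mmw} and from posteriors that are projected after sampling \cite{lindunson}.

Our first result is that in very high dimensions Bayes' rule imposes almost no restriction. Every estimator yields a prior whose posterior is sampled by one call to the estimator, at an extra squared error of order $n^2/p$. The argument is short, but it works only for estimation loss. The main technical contribution is a second construction, which also handles prediction and has no requirement on $p$. Shifting a Gaussian scale mixture along the dual basis of the design makes each inclusion indicator respond to a single linear statistic of the data. The competition between correlated predictors, which is the source of hardness, then disappears, and what remains is a log-concave sampling problem.

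Several ingredients are borrowed. The first construction is a Bayesian counterpart of the hybrid interpolators of Muthukumar et al.\ \cite{muthu}, and priors built to imitate frequentist procedures are discussed by Ritov et al.\ \cite{ritov}. The second uses the convexity behind the Boolean relaxation of subset selection \cite{pwe}; see also \cite{duan}. It writes a point mass as the flat part of a rectifier, as neuronized priors do \cite{shinliu}, and it behaves like the adaptive Lasso \cite{zou}. Our design condition is a version of one used by Javanmard and Montanari \cite{jm}.

\section{Preliminaries}\label{sec:prelim}

We work with the linear model
\begin{equation}\label{eq:model}
y = X\beta + \epsilon, \qquad \epsilon \sim \N(0,\Id_n), \qquad X \in \bbR^{n\times p},
\end{equation}
and write $\beta_0$ for the true value and $b = X^\T y$. The columns of $X$ are scaled to have norm of order one. The minimax $\ell_q$ error over $s$-sparse vectors is then of order $s^{1/q}\{\log(ep/s)\}^{1/2}$ \cite{blt}. A \emph{Gaussian design with covariance $\Sigma$} has independent $\N(0,\Sigma/n)$ rows. Running times count arithmetic operations and draws of standard random variables.

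For a matrix $A$, $\norm{A}_\infty$ is the largest $\ell_1$ norm of a row. A positive definite $p\times p$ matrix $\Sigma$ satisfies \emph{condition $C(\kappa)$} if
\[
\norm{\Sigma}_\infty \le \kappa, \qquad \norm{(\Sigma_{JJ})^{-1}}_\infty \le \kappa \quad \text{for all non-empty } J \subset \{1,\dots,p\}.
\]
This forces $\kappa\ge1$ and places the eigenvalues of $\Sigma$ in $[1/\kappa,\kappa]$. The condition holds with $\kappa$ free of $p$ for autoregressive matrices $(\rho^{|j-k|})$ with any $|\rho|<1$, for well-conditioned banded matrices, and for diagonally dominant matrices; see the Appendix. It does not require the correlations to be small.

We use the following consequence of the results of Lov\'asz and Vempala \cite{lv06,lv07}.

\begin{lemma}\label{lem:lv}
Let $U$ be a convex, $\Lambda$-Lipschitz function on $[0,1]^d$, and let $0<\eta<1$. A point whose law is within total variation distance $\eta$ of the density proportional to $e^{-U}$ can be drawn using a number of evaluations of $U$ and other operations that is polynomial in $d$, $\log(2+\Lambda)$ and $\log(1/\eta)$.
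\end{lemma}

\section{Concentration and computation in high dimensions}\label{sec:high}

\subsection{Motivation}

Consider the point mass mixture prior
\begin{equation}\label{eq:ss}
\beta_j \sim (1-\pi)\delta_0 + \pi\,\N(0,\gamma), \qquad j=1,\dots,p, \quad \text{independently}.
\end{equation}
A coefficient near the detection threshold has size about $\{2\log(1/\pi)\}^{1/2}$. If two such coefficients belong to predictors with correlation $\rho$, including one changes the log odds of the other by a multiple of $\rho\log(1/\pi)$. In the sparse regime this is large even for mild correlations. The next proposition, a reduction of a familiar kind, records the consequence.

\begin{proposition}\label{prop:hard}
Let $\pi=\pi_p\to0$ and $\gamma=\gamma_p\ge1$ be computable in time polynomial in $p$. Consider designs for which $X^\T X$ satisfies $C(5/4)$, and responses $y=X\beta_0$ with $\beta_0$ a $\sqrt p$-sparse vector. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm, given $X^\T X$ and $X^\T y$, samples the posterior under \eqref{eq:ss} to within total variation distance $1/4$ for all such data.
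\end{proposition}

Point estimation is easy on these designs. The question is therefore whether the difficulty belongs to Bayesian inference or only to the prior.

\subsection{Posterior concentration for interpolating priors}

Suppose that $X$ has rank $n\le p$. Let $X^+=X^\T(XX^\T)^{-1}$, and let $P=X^+X$ be the projection onto the row space. Let $f:\bbR^n\to\bbR^p$ be any estimator, which may use $X$ and independent randomization. For $a>0$, the \emph{interpolating prior} is defined by
\begin{equation}\label{eq:interp}
\beta = X^+\theta + (\Id_p-P)f(\theta/a), \qquad \theta\in\bbR^n \text{ with density} \propto \exp\{(1-a^{-1})\norm{\theta}_2^2/2\}.
\end{equation}
For $a<1$ the prior on $\theta$ is a proper Gaussian. For $a\ge1$ it becomes proper on restricting $\theta$ to a ball, which merely conditions the posterior below on that ball.

\begin{theorem}\label{thm:interp}
Under \eqref{eq:interp}, an exact posterior draw is obtained for every $y$ by sampling $\theta\sim\N(ay,a\Id_n)$ and evaluating $\beta$. If $y\sim\N(X\beta_0,\Id_n)$, then under the joint law of the data and the draw, $\theta/a\sim\N\{X\beta_0,(1+a^{-1})\Id_n\}$ and
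\[
\norm{\beta-\beta_0}_2^2 \le \norm{f(\theta/a)-\beta_0}_2^2+\Delta,
\]
where $\Delta\ge0$ and $\bbE\Delta=(a-1)^2\norm{P\beta_0}_2^2+a(a+1)\tr\{(XX^\T)^{-1}\}$.
\end{theorem}

\begin{proof}
Since $X\beta=\theta$, the posterior density of $\theta$ is proportional to $\exp\{y^\T\theta-\norm{\theta}_2^2/(2a)\}$. Hence $\theta=aX\beta_0+a\epsilon+\sqrt a\,z$, with $z\sim\N(0,\Id_n)$ independent of $\epsilon$. The two terms in
\[
\beta-\beta_0=(\Id_p-P)\{f(\theta/a)-\beta_0\}+X^+(\theta-X\beta_0)
\]
are orthogonal. The second equals $(a-1)P\beta_0+X^+(a\epsilon+\sqrt a\,z)$, and we take $\Delta$ to be its squared norm.
\end{proof}

The posterior thus inherits the $\ell_2$ guarantees of $f$ at noise variance $1+a^{-1}$, up to the term $\Delta$. For a well-conditioned Gaussian design with $p\ge2n+2$, the trace has expectation of order $n^2/p$. Nothing is assumed about $f$, so the theorem applies equally to group, fused and nuclear norm penalties. Taking $f$ to be SLOPE gives the following.

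\begin{corollary}\label{cor:slope}
Let $X$ be a Gaussian design with covariance $\Sigma$, and let $p\to\infty$. In each case below there is a proper prior of the form \eqref{eq:interp}, with $f$ a SLOPE estimator, for which the stated bound holds uniformly over the stated $\beta_0$.
\begin{description}
\item[(i)] Suppose that $\Sigma$ has eigenvalues in $[1/\kappa,\kappa]$, that $n\ge Cs\log(ep/s)$, and that $p\ge\max[2n+2,\ n^2/\{s\log(ep/s)\}]$. Let $R=R_p\ge1$ be arbitrary. For $s$-sparse $\beta_0$ with $\norm{\beta_0}_2\le R$, and for $K\ge C$,
\[
\bbE\,\Pi\{\norm{\beta-\beta_0}_2^2>Ks\log(ep/s)\mid y\}\le C/K+o(1).
\]
Here $C$ depends only on $\kappa$, and the prior does not depend on $s$.
\item[(ii)] Suppose that $\Sigma=\Id_p$, $s/p\to0$, $s\log p=o(n)$ and $n^2/p=o\{s\log(p/s)\}$. Fix $B,\varepsilon>0$. For $s$-sparse $\beta_0$ with $\norm{\beta_0}_2^2\le Bn$,
\[
\bbE\,\Pi\{\norm{\beta-\beta_0}_2^2>(2+\varepsilon)s\log(p/s)\mid y\}\to0 .
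\]
\end{description}
\end{corollary}

The constant $2$ in (ii) is the minimax constant for point estimation of $s$-sparse vectors \cite{sucandes}. The limitation of \eqref{eq:interp} is that it fits the noise. Its in-sample error $\norm{X(\beta-\beta_0)}_2^2$ is of order at least $n$ in the settings above, and the dimension must be large enough to hide this error. For prediction, and for smaller $p$, the fitted values themselves have to be shrunk.

\section{A new class of shrinkage priors}\label{sec:ds}

The likelihood in \eqref{eq:model} is proportional to $\exp(b^\T\beta-\norm{X\beta}_2^2/2)$. Given a finite measure $\mu$ on $\bbR^p$ and a radius $R$, define
\begin{equation}\label{eq:prior}
\Pi(d\beta)\propto 1(\norm{\beta}_\infty\le R)\,e^{\norm{X\beta}_2^2/2}\,\mu(d\beta).
\end{equation}
This is a proper prior, and its posterior is proportional to $1(\norm{\beta}_\infty\le R)\,e^{b^\T\beta}\mu(d\beta)$. The radius serves only to make the prior proper. It affects neither the rates nor the running time below, and may be as large as one likes.

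To choose $\mu$, fix a matrix $\Sigma$ satisfying $C(\kappa)$ and a threshold $\tau\ge2$. In applications $\Sigma$ is $X^\T X$ or its expectation. Put $M=50\kappa^6\tau$ and $\Sigma_0=\Sigma-\kappa^{-1}\Id_p$, which is positive semidefinite. For $t\in[0,\kappa]^p$, let
\begin{equation}\label{eq:K}
K_t=D(\Id_p+\Sigma_0D)^{-1},\qquad D=\diag(t).
\end{equation}
If $J=\{j:t_j>0\}$, then $K_t$ vanishes outside $J\times J$, and on $J\times J$ it equals
\begin{equation}\label{eq:Kd}
\{\Sigma_{JJ}+\diag(d_J)\}^{-1},\qquad d_j=t_j^{-1}-\kappa^{-1}\ge0 .
\end{equation}
Each coordinate carries a sign $g_j\in\{-1,0,1\}$ and a local scale $t_j\in[0,\kappa]$. Give the pairs $(g_j,t_j)$ the product of $p$ copies of the finite measure
\[
\nu=\delta_{(0,0)}+\sum_{g=\pm1}\delta_g\otimes e^{-\tau^2/2-M\tau t}\,1(0<t<\kappa)\,dt ,
\]
and let $\mu$ be the resulting measure of
\begin{equation}\label{eq:ds}
\beta=u+\Sigma^{-1}\xi,\qquad u\mid g,t\sim\N(0,K_t),\qquad \xi_j=g_j(\tau+Mt_j).
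\end{equation}
We call \eqref{eq:prior}--\eqref{eq:ds} the \emph{dual-shift prior}, denoted $\mathrm{DS}(\Sigma,\tau)$.

When $\Sigma=X^\T X$ and the shift $\Sigma^{-1}\xi$ is omitted, the coordinates of $\beta$ given $t$ are independent $\N(0,1/d_j)$ before truncation, as under a local scale mixture of normals. The shift is the new feature. It multiplies the posterior by $\prod_je^{\xi_jv_j}$, where
\[
v=\Sigma^{-1}b .
\]
Each factor involves one coordinate, whatever the correlations in the design. Through these factors the data screen the coordinates as a data-dependent prior would.

Write
\[
\eta=26\,\kappa^6\tau^2\,p\,e^{-\tau^2/4},
\]
which is below any fixed negative power of $p$ once $\tau^2$ is a large enough multiple of $\log p$. Our concentration result is deterministic.

\begin{theorem}\label{thm:conc}
Let $X$, $y$ and $\beta_0$ be arbitrary subject to $\norm{v-\beta_0}_\infty\le\tau/8$ and $\norm{\beta_0}_\infty\le R-58\kappa^8\tau$. Let $\omega_j=\min(|\beta_{0j}|,\tau)$. Under $\mathrm{DS}(\Sigma,\tau)$, with posterior probability at least $1-\eta$,
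\[
\norm{\beta-\beta_0}_q\le460\,\kappa^8\norm{\omega}_q\qquad\text{for all }1\le q\le\infty,
\]
and $\{j:|\beta_{0j}|>7\tau/8\}\subset\{j:g_j\ne0\}\subset\{j:|\beta_{0j}|>\tau/8\}$.
\end{theorem}

\begin{corollary}\label{cor:rates}
Fix $\kappa\ge1$ and $c>0$, let $\Sigma$ satisfy $C(\kappa)$, and let $\beta_0$ be $s$-sparse. Assume one of the following.
\begin{description}
\item[(i)] $X$ is a fixed design with $X^\T X=\Sigma$, and $\varsigma=1$.
\item[(ii)] $X$ is a Gaussian design with covariance $\Sigma$, $n\ge\max(2s,\log p)$, and $\varsigma^2\ge1+\beta_0^\T\Sigma\beta_0/n$.
\end{description}
There are constants $C_1,C_2$, depending only on $\kappa$ and $c$, with the following property. Take $\tau=C_1\varsigma\sqrt{\log p}$ and $R\ge\norm{\beta_0}_\infty+58\kappa^8\tau$. For all large $p$, with probability at least $1-p^{-c}-e^{-n/2}$ over the data, the posterior gives probability at least $1-p^{-c}$ to the event
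\[
\norm{\beta-\beta_0}_q\le C_2\,\varsigma\,s^{1/q}\sqrt{\log p}\quad(1\le q\le\infty),\qquad
\norm{X(\beta-\beta_0)}_2^2\le C_2\,\varsigma^2s\log p .
\]
\end{corollary}

For bounded $\varsigma$ and $s\le p^{1-\delta}$, with $\delta>0$ fixed and $s\log p\lesssim n$, these are the minimax rates, with no extra logarithmic factor. The prior does not involve $s$. In case (ii), $\varsigma^2$ is a bound on the variance of the response, and $p$ may be any size up to $e^n$. Since Theorem \ref{thm:conc} is stated in terms of $\omega$, it also covers vectors that are only approximately sparse.

\subsection{Posterior computation}

Partition the coordinates according to the size of $v_j$:
\[
J_0=\{|v_j|\le\tau/4\},\quad J_1=\{\tau/4<|v_j|\le3\tau/4\},\quad J_2=\{3\tau/4<|v_j|\le2\tau\},\quad J_3=\{|v_j|>2\tau\}.
\]
Inclusion will turn out to be in doubt only on $J_1$. Put
\[
w_j=e^{-\tau(|v_j|-\tau/2)},\qquad h_j=\frac{\tau}{2|v_j|},\qquad Q(t)=\tfrac12\,b^\T K_tb ,
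\]
and define the box
\[
\mathcal B=\prod_{j\in J_1}[-w_j,\kappa]\times\prod_{j\in J_2}[0,\kappa]\times\prod_{j\in J_3}[\kappa-h_j,\kappa].
\]
For $x\in\mathcal B$, let $t_j(x)=\max(x_j,0)$ for $j\notin J_0$ and $t_j(x)=0$ for $j\in J_0$. Finally let
\begin{equation}\label{eq:U}
U(x)=V\{t(x)\},\qquad V(t)=M\sum_{j\notin J_0}(\tau-|v_j|)\,t_j-Q(t).
\end{equation}
The sampler has three steps.
\begin{description}
\item[(i)] Draw $x$ from the density proportional to $e^{-U}$ on $\mathcal B$, to total variation accuracy $\eta$.
\item[(ii)] Set $t=t(x)$ and $g_j=\sgn(v_j)1(t_j>0)$.
\item[(iii)] Draw $u\sim\N(K_tb,K_t)$ and return $\beta=u+\Sigma^{-1}\xi$, with $\xi$ as in \eqref{eq:ds}.
\end{description}

\begin{theorem}\label{thm:comp}
Let $X$ and $y$ be arbitrary subject to $\norm{v}_\infty\le R-57\kappa^8\tau$. Then $U$ is convex on $\mathcal B$, and the law of the output of steps (i)--(iii) is within total variation distance $3\eta$ of the posterior under $\mathrm{DS}(\Sigma,\tau)$. Given $b$, the running time is polynomial in $p$, $\tau$, $\log\kappa$ and $\log(2+\norm{v}_\infty)$.
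\end{theorem}

The theorem does not assume that the data come from the model, or that anything is sparse. In particular it covers the data sets of Proposition \ref{prop:hard}. On those designs the spike-and-slab posterior is NP-hard to sample, while the dual-shift posterior is minimax and is sampled in polynomial time.

\begin{remark}\rm
The results leave several things open. For a general well-conditioned $\Sigma$, without $C(\kappa)$, we obtain the minimax rate only in $\ell_2$ and only in the range of Corollary \ref{cor:slope}. For $p>n$ the dual-shift prior uses the covariance of the covariates, and its rate deteriorates with the signal-to-noise ratio. The noise variance is taken as known, and the powers of $\kappa$ have not been optimized. Both priors are constructed for their operating characteristics and are not meant to express beliefs. We make no claim about the coverage of credible sets. Nor do we address the question in \cite{kstz2} about the spike-and-slab posterior itself.
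\end{remark}

\section{Proofs of the results in Sections \ref{sec:high} and \ref{sec:ds}}\label{sec:proofs}

We begin with three lemmas on the matrices $K_t$. Write $m(t)=K_tb$ and $r(t)=b-\Sigma_0m(t)$.

\begin{lemma}\label{lem:K}
For every $t\in[0,\kappa]^p$, $\norm{K_t}_\infty\le\kappa$.
\end{lemma}

\begin{lemma}\label{lem:Q}
The function $Q$ is concave on $[0,\kappa]^p$, and $\partial Q/\partial t_j=r_j(t)^2/2$. In particular, $Q$ is non-decreasing in each coordinate.
\end{lemma}

These two are proved in the Appendix. Call $t$ \emph{saturated} if $t_j\ge\kappa-h_j$ for every $j\in J_3$. The third lemma says that once the large coordinates are saturated, no excluded coordinate can have a large residual correlation, whatever the other scales may be.

\begin{lemma}\label{lem:sat}
If $t$ is saturated, then $\norm{v-m(t)}_\infty\le5\kappa^2\tau$. If in addition $t_j=0$, then $\partial Q/\partial t_j\le M\tau/4$ at $t$.
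\end{lemma}

\begin{proof}
Write $v=v'+v''$, where $v''$ is the restriction of $v$ to $J_3$. Since $b=\Sigma v$,
\[
v-m(t)=(\Id_p-K_t\Sigma)v'+(\Id_p-K_t\Sigma)v''.
\]
By Lemma \ref{lem:K}, the first term has $\ell_\infty$ norm at most $(1+\kappa^2)\,2\tau\le4\kappa^2\tau$.

For $j\in J_3$ we have $h_j<1/4$, so $t_j\ge3/4$ and
\[
d_j=\frac{\kappa-t_j}{\kappa t_j}\le\frac43h_j\le\frac{\tau}{|v_j|}.
\]
By \eqref{eq:Kd}, $(\Id_p-K_t\Sigma)e_j=d_jK_te_j$ whenever $t_j>0$, where $e_j$ is the $j$th unit vector. The second term is therefore $K_t$ applied to a vector with entries bounded by $\tau$, and its norm is at most $\kappa\tau$. This proves the first claim.

If $t_j=0$, then $m_j(t)=0$, so $r_j(t)=[\Sigma\{v-m(t)\}]_j$. Hence $r_j(t)^2/2\le25\kappa^6\tau^2/2=M\tau/4$.
\end{proof}

Let $\bbP_b$ be the joint posterior of $(g,t,u)$ with the indicator in \eqref{eq:prior} removed. We have $b^\T\beta=b^\T u+v^\T\xi$, and $\int e^{b^\T u}\,\N(0,K_t)(du)=e^{Q(t)}$. Thus, under $\bbP_b$,
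\begin{equation}\label{eq:ucond}
u\mid g,t\sim\N\{m(t),K_t\},
\end{equation}
and the law of $(g,t)$ is proportional to
\begin{equation}\label{eq:gt}
e^{Q(t)}\prod_{j=1}^p\Big\{\delta_{(0,0)}+\sum_{g=\pm1}\delta_g\otimes\phi_j(g,t_j)\,dt_j\Big\},\qquad
\phi_j(g,t_j)=e^{\tau(gv_j-\tau/2)+Mt_j(gv_j-\tau)},
\end{equation}
with $t_j$ ranging over $(0,\kappa)$ in the continuous part. Let $\mathcal G$ be the event that $t$ is saturated and
\[
g_j=0\ \ (j\in J_0),\qquad g_j\in\{0,\sgn v_j\}\ \ (j\in J_1),\qquad g_j=\sgn v_j\ \ (j\in J_2\cup J_3).
\]
Let $\mathcal H=\mathcal G\cap\{\norm{u-m(t)}_\infty\le\sqrt\kappa\,\tau\}$.

\begin{lemma}\label{lem:good}
For every $b$, $\bbP_b(\mathcal H)\ge1-\eta$.
\end{lemma}

\begin{proof}
We bound four kinds of event for a coordinate $j$, each time conditioning on $(g_k,t_k)$ for all $k\neq j$.

\emph{Wrong sign, $j\notin J_0$.} At every value of $t_j$, the ratio of $\phi_j(-\sgn v_j,t_j)$ to $\phi_j(\sgn v_j,t_j)$ is at most $e^{-2\tau|v_j|}$. The probability that $g_j=-\sgn v_j$ is therefore at most $e^{-\tau^2/2}$.

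\emph{Exclusion, $j\in J_2\cup J_3$.} Since $Q$ is non-decreasing in $t_j$, the odds of $g_j=\sgn v_j$ against $g_j=0$ are at least
\[
\int_0^\kappa e^{\tau^2/4-M\tau z/4}\,dz\ge\frac{2}{M\tau}\,e^{\tau^2/4}.
\]
The probability that $g_j=0$ is at most $25\kappa^6\tau^2e^{-\tau^2/4}$.

\emph{Failure to saturate, $j\in J_3$.} Given $g_j=\sgn v_j$, the density $\psi$ of $t_j$ is proportional to $\exp\{Mt_j(|v_j|-\tau)+Q(t)\}$. Since $Q$ is non-decreasing and $|v_j|-\tau\ge|v_j|/2$, we have $\psi(z+h_j)\ge e^{M\tau/4}\psi(z)$ for $0<z<\kappa-h_j$. Integrating over this range, the probability that $t_j<\kappa-h_j$ is at most $e^{-M\tau/4}\le e^{-\tau^2/4}$.

\emph{Inclusion when $t$ is saturated, $j\in J_0$.} Saturation does not involve coordinate $j$. When it holds, concavity and Lemma \ref{lem:sat} show that raising $t_j$ from $0$ to $z$ increases $Q$ by at most $M\tau z/4$. The odds of $g_j\ne0$ are therefore at most
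\[
2\int_0^\infty e^{-\tau^2/4-3M\tau z/4+M\tau z/4}\,dz=\frac4{M\tau}\,e^{-\tau^2/4}\le e^{-\tau^2/4}.
\]

If no event of the first three kinds occurs, then $t$ is saturated. Hence $\mathcal G$ holds unless an event of one of the four kinds occurs, and
\[
\bbP_b(\mathcal G^c)\le p\,(2+25\kappa^6\tau^2)\,e^{-\tau^2/4}.
\]
By \eqref{eq:ucond} and Lemma \ref{lem:K}, each $u_j$ has conditional variance at most $\kappa$. So $\norm{u-m(t)}_\infty>\sqrt\kappa\,\tau$ has probability at most $2pe^{-\tau^2/2}$. Adding the two bounds and using $\kappa^6\tau^2\ge4$ gives the result.
\end{proof}

On $\mathcal H$, Lemma \ref{lem:sat} and the definition of $\xi$ give
\begin{equation}\label{eq:onH}
\norm{u-v}_\infty\le6\kappa^2\tau,\qquad\norm{\xi}_\infty\le51\kappa^7\tau,\qquad u_j=\xi_j=0\quad(j\in J_0).
\end{equation}
In particular $\norm{\beta-v}_\infty\le57\kappa^8\tau$. The posterior is $\bbP_b$ conditioned on $\{\norm{\beta}_\infty\le R\}$, and this event contains $\mathcal H$ when $\norm{v}_\infty\le R-57\kappa^8\tau$. In that case
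\begin{equation}\label{eq:trunc}
\Pi(\mathcal H\mid y)\ge1-\eta,\qquad d_{\mathrm{TV}}\{\Pi(\cdot\mid y),\bbP_b\}\le\eta .
\end{equation}

\subsection{Proof of Theorem \ref{thm:conc}}

The hypotheses imply $\norm{v}_\infty\le R-57\kappa^8\tau$. By \eqref{eq:trunc} it suffices to prove both claims on $\mathcal H$.

If $j\notin J_0$, then $|\beta_{0j}|>\tau/8$, so $\tau\le8\omega_j$. By \eqref{eq:onH},
\[
|u_j-\beta_{0j}|\le6\kappa^2\tau+\tau/8\le49\kappa^2\omega_j,\qquad|\xi_j|\le408\kappa^7\omega_j .
\]
If $j\in J_0$, then $u_j=\xi_j=0$ and $|\beta_{0j}|\le3\tau/8$. So $|u_j-\beta_{0j}|=\omega_j$, and the same bounds hold.

The matrix $\Sigma^{-1}$ is symmetric, so its operator norms on $\ell_1$ and $\ell_\infty$ are both at most $\kappa$. By interpolation the same is true on every $\ell_q$. Therefore
\[
\norm{\beta-\beta_0}_q\le\norm{u-\beta_0}_q+\kappa\norm{\xi}_q\le457\kappa^8\norm{\omega}_q .
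\]
Finally, $|\beta_{0j}|>7\tau/8$ implies $j\in J_2\cup J_3$ and hence $g_j\ne0$, while $g_j\ne0$ implies $j\notin J_0$ and hence $|\beta_{0j}|>\tau/8$. \qed

\subsection{Proof of Theorem \ref{thm:comp}}

On $\mathcal G$, the signs are determined by $t$ as in step (ii). For $j\notin J_0$, divide the $j$th factor of \eqref{eq:gt} by $e^{\tau(|v_j|-\tau/2)}=1/w_j$. The law of $t$ under $\bbP_b(\cdot\mid\mathcal G)$ is then proportional to
\[
e^{-V(t)}\prod_{j\in J_1}\{w_j\delta_0(dt_j)+dt_j\}\prod_{j\in J_2\cup J_3}dt_j
\]
on the set of saturated $t\in[0,\kappa]^p$ that vanish on $J_0$. The map $x_j\mapsto\max(x_j,0)$ carries Lebesgue measure on $[-w_j,\kappa]$ to $w_j\delta_0$ plus Lebesgue measure on $[0,\kappa]$. Hence this law is the image under $x\mapsto t(x)$ of the density proportional to $e^{-U}$.

Together with \eqref{eq:ucond}, this shows that steps (i)--(iii) would sample $\bbP_b(\cdot\mid\mathcal G)$ exactly if step (i) were exact. Lemma \ref{lem:good}, the bound \eqref{eq:trunc} and the error in step (i) each contribute at most $\eta$ to the total variation distance.

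It remains to prove convexity. By Lemma \ref{lem:Q}, $V$ is convex. Let $j\in J_1$. At any saturated $t$ with $t_j=0$, Lemma \ref{lem:sat} gives
\[
\frac{\partial V}{\partial t_j}\ge M(\tau-|v_j|)-\frac{M\tau}4\ge0 .
\]
By convexity this derivative is non-negative for all $t_j\in[0,\kappa]$. Thus $V$ is non-decreasing in every coordinate in $J_1$ on the box $t(\mathcal B)$.

For $x,x'\in\mathcal B$ and $0\le\lambda\le1$, we have
\[
t\{\lambda x+(1-\lambda)x'\}\le\lambda t(x)+(1-\lambda)t(x')
\]
coordinatewise, with equality outside $J_1$, and both sides belong to $t(\mathcal B)$. Monotonicity followed by convexity of $V$ yields
\[
U\{\lambda x+(1-\lambda)x'\}\le V\{\lambda t(x)+(1-\lambda)t(x')\}\le\lambda U(x)+(1-\lambda)U(x').
\]

One evaluation of $U$ requires the solution of one linear system. The sides of $\mathcal B$ have length at most $\kappa+e^{\tau^2/4}$, and $\norm{r(t)}_\infty\le(1+2\kappa^2)\kappa\norm{v}_\infty$ by Lemma \ref{lem:K}. After rescaling $\mathcal B$ to the unit cube, $U$ is therefore $\Lambda$-Lipschitz with
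\[
\log(2+\Lambda)\lesssim\tau^2+\log p+\log\kappa+\log(2+\norm{v}_\infty).
\]
Since $\log(1/\eta)\le\tau^2/4$, Lemma \ref{lem:lv} gives the stated running time. \qed

\subsection{Proof of Corollary \ref{cor:rates}}

In case (i), $v\sim\N(\beta_0,\Sigma^{-1})$, so
\[
\bbP(\norm{v-\beta_0}_\infty>\tau/8)\le2p\exp\{-\tau^2/(128\kappa)\}.
\]

In case (ii), let $x_i$ be the $i$th row of $X$. Then $v_j=\sum_{i=1}^n(e_j^\T\Sigma^{-1}x_i)\,y_i$. The summands are independent with mean $\beta_{0j}/n$. Each is a product of two centered Gaussian variables with variances at most $\kappa/n$ and $\varsigma^2$. Bernstein's inequality for sub-exponential variables \cite[Section 2.8]{vershynin} gives, for a universal $c_0>0$,
\[
\bbP(\norm{v-\beta_0}_\infty>\tau/8)\le2p\exp\Big[-c_0\min\Big\{\frac{\tau^2}{\kappa\varsigma^2},\frac{\tau\sqrt n}{\sqrt\kappa\,\varsigma}\Big\}\Big].
\]
Recall that $n\ge\log p$ in this case.

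In both cases, taking $C_1$ large makes this probability and $\eta$ at most $p^{-c}$. Since $\norm{\omega}_q\le s^{1/q}\tau$, Theorem \ref{thm:conc} gives the $\ell_q$ bounds.

For prediction in case (i), use $\norm{Xz}_2^2\le\kappa\norm{z}_2^2$. In case (ii), on the event of Theorem \ref{thm:conc}, $u$ and $\xi$ vanish off the support of $\beta_0$. So $\beta-\beta_0$ lies in the span of $\{e_j,\Sigma^{-1}e_j:\beta_{0j}\ne0\}$, a fixed subspace of dimension at most $2s\le n$. A standard Gaussian matrix with $n$ rows and at most $n$ columns has norm at most $3\sqrt n$ with probability at least $1-e^{-n/2}$ \cite[Section 7.3]{vershynin}. On that event, $\norm{Xz}_2^2\le9z^\T\Sigma z\le9\kappa\norm{z}_2^2$ throughout the subspace. \qed

\subsection{Proof of Corollary \ref{cor:slope}}

Write $X=n^{-1/2}Z\Sigma^{1/2}$ with $Z$ standard Gaussian. Then $XX^\T\succeq ZZ^\T/(\kappa n)$. The mean of the inverse Wishart distribution gives, for $p\ge2n+2$,
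\[
\bbE\tr\{(XX^\T)^{-1}\}\le\frac{\kappa n^2}{p-n-1}\le\frac{2\kappa n^2}p .
\]

For (i) we use the following result of \cite{blt}. Under the stated conditions on $\Sigma$ and $n$, SLOPE, tuned using only $\kappa$ and the noise variance $\sigma^2$, has squared $\ell_2$ error at most $C\sigma^2s\log(ep/s)$ with probability tending to one, uniformly over $s$-sparse vectors. Take $a=R/(R+1)$ and $\sigma^2=1+a^{-1}\le3$. Then
\[
\bbE\Delta\le1+4\kappa n^2/p\le(1+4\kappa)\,s\log(ep/s).
\]
Theorem \ref{thm:interp} and Markov's inequality for $\Delta$ give the claim.

For (ii) we use \cite[Theorem 1.2]{sucandes}. If $\Sigma=\Id_p$, $s/p\to0$ and $s\log p=o(n)$, then for each fixed $\varepsilon'>0$ a suitably tuned SLOPE has squared error at most $(2+\varepsilon')\sigma^2s\log(p/s)$ with probability tending to one, uniformly over $s$-sparse vectors. The hypotheses imply $n=o(p)$. Choose $a\to\infty$ so slowly that $a^2n^2/p=o\{s\log(p/s)\}$. By rotation invariance,
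\[
\bbE\norm{P\beta_0}_2^2=\frac np\norm{\beta_0}_2^2\le\frac{Bn^2}p .
\]
Hence $\bbE\Delta=o\{s\log(p/s)\}$, while $\sigma^2=1+a^{-1}\to1$. Theorem \ref{thm:interp} gives the claim for the unrestricted prior. The ball $\norm{\theta}_2\le an$ has posterior probability tending to one, so restricting the prior to it does not change the limit. \qed

\subsection{Proof of Proposition \ref{prop:hard}}

Let $G$ be the adjacency matrix of a cubic graph on $N$ vertices, and let $p=N^2$. Let $X^\T X$ be block diagonal with blocks $A=\Id_N+G/16$ and $\Id_{p-N}$. This matrix is diagonally dominant and satisfies $C(16/13)$, hence $C(5/4)$. Let $\beta_0$ equal $BA^{-1}\mathbf 1$ on the first block and zero on the second, for a number $B$ chosen below. Then $b=B\mathbf 1$ on the first block.

The posterior factorizes over the blocks. With $\alpha=1+\gamma^{-1}\in(1,2]$, the support $S$ within the first block has probability proportional to
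\[
W(S)=\Big(\frac\pi{1-\pi}\Big)^{|S|}\det(\Id+\gamma A_{SS})^{-1/2}\exp\Big(\frac{B^2}2\,\mathbf 1^\T z\Big),\qquad z=(\alpha\Id+G_{SS}/16)^{-1}\mathbf 1 .
\]
Let $e(S)$ be the number of edges within $S$. We have $\norm{z}_\infty\le16/(13\alpha)$ and $\alpha z=\mathbf 1-G_{SS}z/16$. It follows that $z_j\ge1/(2\alpha)$ for all $j$, and then that
\[
\mathbf 1^\T z\le\{|S|-e(S)/32\}/\alpha .
\]
Since $G_{SS}$ has rank at most $2e(S)$ and eigenvalues at least $-3$,
\[
\det(\Id+\gamma A_{SS})\ge(1+\gamma)^{|S|}(13/16)^{2e(S)} .
\]
Both displays are equalities when $S$ is an independent set.

Fix $\varepsilon>0$. Choose $B$ so that
\[
K=\frac{B^2}{2\alpha}-\log\frac{1-\pi}{\pi}-\frac12\log(1+\gamma)
\]
lies in $[2/\varepsilon,\,2/\varepsilon+1]$. As $\pi\to0$ we have $B^2/\alpha\to\infty$. So for large $N$,
\[
W(S)\le e^{K\{|S|-e(S)\}},
\]
with equality for independent sets. Let $\iota\ge N/4$ be the independence number of the graph. The posterior probability that $|S|-e(S)\le\iota-\varepsilon N$ is at most $2^Ne^{-K\varepsilon N}\le(2/e^2)^N$.

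Deleting one endpoint of each edge in $S$ leaves an independent set of size at least $|S|-e(S)$. A sampler would therefore find an independent set of size at least $(1-4\varepsilon)\iota$ with probability at least $3/4-o(1)$. For small enough $\varepsilon$, finding such a set in a cubic graph is NP-hard \cite{ak}. \qed

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:K}}

Let $H$ be positive definite and $d\ge0$. The Sherman--Morrison formula can be written as
\[
(H+d\,e_je_j^\T)^{-1}=(1-\lambda)H^{-1}+\lambda\Big\{H^{-1}-\frac{H^{-1}e_je_j^\T H^{-1}}{(H^{-1})_{jj}}\Big\},\qquad
\lambda=\frac{d\,(H^{-1})_{jj}}{1+d\,(H^{-1})_{jj}}\in[0,1).
\]
The matrix in braces is obtained by deleting row and column $j$ of $H$, inverting, and padding with zeros. Apply this to each $d_j$ in \eqref{eq:Kd} in turn. It expresses $K_t$ as a convex combination of zero-padded matrices $(\Sigma_{J'J'})^{-1}$, $J'\subset J$, where the empty set contributes the zero matrix. Each of these has norm at most $\kappa$. \qed

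\subsection*{Proof of Lemma \ref{lem:Q}}

The matrix $\Id_p+\Sigma_0D$ is invertible for every $t\ge0$, so $Q$ is smooth on the closed box. When all $t_j$ are positive,
\[
Q(t)=\max_{u\in\bbR^p}\Big\{b^\T u-\tfrac12u^\T\Sigma_0u-\sum_{j=1}^p\frac{u_j^2}{2t_j}\Big\}.
\]
The expression in braces is jointly concave in $(u,t)$, because $u_j^2/t_j$ is jointly convex. Hence $Q$ is concave in the interior of the box, and by continuity on all of it.

From \eqref{eq:K} we have $(\Id_p+\Sigma_0D)^{-1}=\Id_p-\Sigma_0K_t$. Differentiating \eqref{eq:K} then gives
\[
\frac{\partial K_t}{\partial t_j}=(\Id_p-K_t\Sigma_0)\,e_je_j^\T\,(\Id_p-\Sigma_0K_t).
\]
Since $r(t)=(\Id_p-\Sigma_0K_t)b$, the formula for the derivative follows. \qed

\subsection*{Matrices satisfying $C(\kappa)$}

We use the fact that a symmetric matrix $A$ with at most $k$ non-zero entries in each row satisfies $\norm{A}_\infty\le\sqrt k\,\norm{A}_{\mathrm{op}}$. In each example below, $\norm{\Sigma}_\infty$ is plainly bounded.

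\emph{Diagonally dominant matrices.} Suppose that $\Sigma$ has unit diagonal and that its off-diagonal absolute row sums are at most $\rho<1$. The Neumann series gives $\norm{(\Sigma_{JJ})^{-1}}_\infty\le1/(1-\rho)$.

\emph{Autoregressive matrices.} If $\Sigma_{jk}=\rho^{|j-k|}$, then every $\Sigma_{JJ}$ is the covariance matrix of a Gaussian Markov chain, so its inverse is tridiagonal. The eigenvalues of $\Sigma_{JJ}$ are at least $(1-|\rho|)/(1+|\rho|)$. Hence $\kappa=\sqrt3\,(1+|\rho|)/(1-|\rho|)$ suffices.

\emph{Banded matrices.} Suppose that $\Sigma$ has bandwidth $w$ and eigenvalues in $[\lambda_-,\lambda_+]$, with $\lambda_->0$. Then $(\Sigma_{JJ})^{-1}=\lambda_+^{-1}\sum_{k\ge0}(\Id-\Sigma_{JJ}/\lambda_+)^k$, and the $k$th term has at most $2kw+1$ non-zero entries in each row. Hence
\[
\norm{(\Sigma_{JJ})^{-1}}_\infty\le\lambda_+^{-1}\sum_{k\ge0}\sqrt{2kw+1}\,(1-\lambda_-/\lambda_+)^k ,
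\]
a bound that depends on neither $J$ nor $p$.

\end{document}
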